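\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\Sn{{\mathfrak S_n}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the vanishing of all equivariant obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ be neither a prime power nor twice a prime power. Avvakumov and Kudrya proved that every Hausdorff compactum with a free action of the symmetric group $\Sn$ maps equivariantly to the complement of the diagonal in $\R^n$.

We give a proof of about one page, with no case distinctions. It needs one congruence for binomial coefficients and one geometric operation, which turns small caps of a sphere inside out.

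The same operation yields, for every $n\geq 3$, the complete list of degrees of $\Sn$-equivariant self-maps of the boundary of the $(n-1)$-simplex.
\end{abstract}

\maketitle

\section{Main result}

Many problems on dividing an object into $n$ parts are approached through configuration spaces and test maps, see \cite{Mat}. The candidate divisions form a space $X$, on which the symmetric group $\Sn$ acts by relabeling the parts. Evaluating the parts gives an equivariant map $X\to\R^n$, and the solutions are the points sent to the diagonal
\[
D_n:=\{x\in\R^n \mid x_1=\dots=x_n\}.
\]
One then hopes that no equivariant map can miss $D_n$. Avvakumov and Kudrya showed that for most $n$ this hope fails for every compact free $X$, however large its dimension:

\begin{thm}[{\cite[Theorem 1.1]{AKu}}]
\label{thm:main}
Let $n$ be neither a prime power nor twice a prime power, and let $\Sn$ act freely on a Hausdorff compactum $X$. Then $X$ admits an equivariant map to $\R^n\setminus D_n$.
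\end{thm}

Here and below $1=p^0$ counts as a power of every prime $p$. The case of odd $n$ is due to Avvakumov and Karasev \cite{AK}, and an analogue for maps to $(\R^2)^n$ is due to Avvakumov, Karasev, and Skopenkov \cite{AKS}. Crabb \cite[Propositions 3.3 and 3.4]{Cr} showed that neither restriction on $n$ can be dropped.

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. Denote by $S$ the unit sphere of the hyperplane $x_1+\dots+x_n=0$ in $\R^n$. It is $\Sn$-invariant and lies in $\R^n\setminus D_n$. So, as in \cite{AKu}, the theorem is an immediate consequence of the next two statements.

\begin{lem}
\label{lem:free}
Let a finite group $G$ act orthogonally on a sphere of positive dimension. If the sphere has an equivariant self-map of degree zero, then every Hausdorff compactum with a free $G$-action maps to it equivariantly.
\end{lem}

\begin{thm}
\label{thm:zero}
If $n$ is neither a prime power nor twice a prime power, then some $\Sn$-equivariant map $S\to S$ has degree zero.
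\end{thm}

Lemma \ref{lem:free} is known, see \cite[Section 5]{AK} for its history; we include a proof for completeness. The difficulty lies in Theorem \ref{thm:zero}.

We know two earlier proofs of Theorem \ref{thm:main}: the original one, and a shorter one by Crabb \cite[Theorem 3.5]{Cr}, written for principal bundles over compact ENRs. Both solve an equation $1=\sum d_i|O_i|$, where the $O_i$ are orbits in $S$. They then realize each coefficient $d_i$ by inserting near $O_i$ a map of degree $d_i$ that respects the stabilizer. For even $n$ some coefficients cannot be chosen freely. In \cite{AKu} this is overcome by a construction with joins, the results for odd $n$, and a delicate arithmetic lemma. Crabb uses a theorem of Noakes on self-maps of sphere bundles, an analysis of the prime power case, and a separate treatment of the primes $p$ for which $n$ is a sum of two powers of $p$.

We do not solve this equation and insert no auxiliary maps. Turning inside out small caps around a finite invariant set $M$ lowers the degree by $|M|$. For each prime $p$ separately, it is easy to find $M$ with $|M|\equiv1\pmod p$, which turns the identity into a map of degree divisible by $p$. \emph{Composing} these maps gives a non-negative degree divisible by $n!$. The same operation, applied at free orbits, brings it down to zero.

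The operation with caps is not new. It appears in the proof of \cite[Lemma 14]{Le} and, in various forms, in \cite{AK, AKS, AKu}. Crabb \cite[Proposition 2.13]{Cr} states it for an arbitrary multivalued section and traces it to a construction of McDuff. Changing the degree along free orbits is classical, see \cite[Chapter II]{tD}, and the first orbit in our Lemma \ref{lem:count} is also used in \cite[Lemma 3.1]{Cr}. Our contribution is the count in Lemma \ref{lem:count} and the use of composition, which together make the remaining machinery unnecessary.

The sphere $S$ is equivariantly homeomorphic to the boundary of the simplex $\Delta^{n-1}$. The possible degrees of its equivariant self-maps were determined in \cite[Theorem 1.4]{AKu} for odd $n$, and partly for even $n$. Our method recovers that theorem and completes it. (For $n=2$ the only equivariant self-maps are $\pm\mathrm{id}$.)

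\begin{thm}
\label{thm:degrees}
Let $n\geq3$. An integer $d$ is the degree of an $\Sn$-equivariant map $S\to S$ if and only if the following conditions hold for every prime $p$:
\begin{enumerate}[label={(\alph*)}]
\item if $n=p^a$, then $d\equiv1\pmod p$;
\item if $n=2p^a$, then $d\equiv\pm1\pmod p$;
\item if $n=p^a+p^b$ with $a>b\geq0$, then $d\equiv0$ or $d\equiv\pm1\pmod p$.
\end{enumerate}
\end{thm}

For odd $n$ conditions (b) and (c) are vacuous, since (c) can then apply only to $p=2$. Theorem \ref{thm:degrees} is proved in the appendix and is not used for Theorem \ref{thm:main}. The proof of the latter is entirely contained in Section \ref{sec:proof}. Besides the basic properties of the degree, it relies only on the Tietze extension theorem and on Hopf's theorem that a self-map of a sphere of degree zero is null-homotopic.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

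Throughout, $n\geq3$, so that $\dim S=n-2\geq1$. An orbit is \emph{free} if it has $n!$ points, that is, if its points have pairwise distinct coordinates. Such points are dense in $S$.

\begin{lem}
\label{lem:count}
Let $n$ be neither a prime power nor twice a prime power. Then for every prime $p$ there is a finite invariant set $M_p\subset S$ with $|M_p|\equiv1\pmod p$.
\end{lem}

\begin{proof}
All congruences are modulo $p$. Write $n=qm$, where $q$ is a power of $p$ and $p\nmid m$. By the hypothesis, $m\geq3$. Comparing the coefficients of $T^q$ in $(1+T)^{qj}\equiv(1+T^q)^j$ gives $\binom{qj}{q}\equiv j$ for all $j\geq1$.

The points of $S$ whose coordinates take two values $\alpha>\beta$, with multiplicities $q$ and $n-q$, form an orbit of size $\binom nq\equiv m$.

The points whose coordinates take three values $\alpha>\beta>\gamma$, with multiplicities $q$, $q$, and $n-2q>0$, form infinitely many orbits, one for each positive value of $(\alpha-\beta)/(\beta-\gamma)$. Each of them has size $\binom nq\binom{n-q}q\equiv m(m-1)$.

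Choose $t\geq0$ with $tm\equiv-1$. Let $M_p$ consist of the first orbit and $t$ orbits of the second kind. Then
\[
|M_p|\equiv m+tm(m-1)\equiv m-(m-1)=1. \qedhere
\]
\end{proof}

\begin{lem}
\label{lem:caps}
Let $M\subset S$ be a finite invariant set, and let $f:S\to S$ be an equivariant map which is the identity near $M$. Then $f$ can be changed, within any given neighborhood of $M$, to an equivariant map $f'$ with $\deg f'=\deg f-|M|$.
\end{lem}

\begin{proof}
For $x\in M$ let $C_x$ be the closed spherical cap with center $x$ and radius $\varepsilon$. Take $\varepsilon$ so small that the caps are pairwise disjoint, lie in the given neighborhood, and $f$ is the identity on them. Put $f'=f$ outside the caps. On $C_x$ put
\[
f'(x\cos\theta+u\sin\theta):=x\cos\lambda(\theta)+u\sin\lambda(\theta),
\qquad u\in S,\quad u\perp x,\quad 0\leq\theta\leq\varepsilon,
\]
where $\lambda$ is the affine function with $\lambda(0)=\pi$ and $\lambda(\varepsilon)=\varepsilon$. Thus $f'$ fixes $\partial C_x$ pointwise and maps $C_x$ homeomorphically onto the closure of $S\setminus C_x$. This homeomorphism reverses orientation, because $\lambda$ is decreasing. The map $f'$ is continuous, and it is equivariant because the formula commutes with orthogonal transformations.

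Compute both degrees over a point lying in none of the caps. The complement of the caps contributes equally to $\deg f$ and $\deg f'$. Each cap contributes $0$ to $\deg f$ and $-1$ to $\deg f'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Take the sets $M_p$ of Lemma \ref{lem:count} for all primes $p\leq n$, and a point $z\in S$ outside all of them. Apply Lemma \ref{lem:caps} to the identity map and $M_p$. We get an equivariant map $f_p$ which is the identity near $z$ and whose degree $1-|M_p|$ is divisible by $p$.

Let $h$ be the composition of all the $f_p$, and let $f$ be the $n!$-fold iterate of $h$. Then $\deg f=(\deg h)^{n!}$. This number is non-negative because $n!$ is even. It is divisible by $n!$ because every prime factor of $n!$ divides $\deg h$. So $\deg f=k\cdot n!$ for some integer $k\geq0$.

The map $f$ is the identity near $z$ and hence, by equivariance, on a non-empty invariant open set. This set contains infinitely many free orbits. Applying Lemma \ref{lem:caps} to $f$ and the union of $k$ of them, we get an equivariant map of degree zero.
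\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:free}]
Let $X$ be the compactum, $B$ the ball bounded by the sphere, and $f:\partial B\to\partial B$ an equivariant map of degree zero. By Hopf's theorem, $f$ extends to a map $F:B\to\partial B$, not necessarily equivariant.

Every point of $X$ has a closed neighborhood whose translates by the elements of $G$ are pairwise disjoint. Cover $X$ by finitely many such sets $A_1,\dots,A_r$ and put $X_i:=GA_1\cup\dots\cup GA_i$. We construct equivariant maps $X_i\to\partial B$ by induction, starting from $X_0=\emptyset$.

Let $\varphi:X_{i-1}\to\partial B$ be equivariant. By the Tietze theorem, its restriction to $A_i\cap X_{i-1}$ extends to a map $\psi:A_i\to B$. Define $\varphi':X_i\to\partial B$ by
\[
\varphi':=f\circ\varphi\ \text{ on }X_{i-1},\qquad
\varphi'(ga):=gF(\psi(a))\ \text{ for }g\in G,\ a\in A_i.
\]
If $ga\in X_{i-1}$, then $a\in X_{i-1}$ and $gF(\psi(a))=gf(\varphi(a))=f(\varphi(ga))$, so the two formulas agree. Hence $\varphi'$ is well defined, continuous, and equivariant. For $i=r$ we get the required map.
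\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rem}
Only Lemma \ref{lem:count} is specific to $\Sn$. Let a finite group $G$ act faithfully and orthogonally on a sphere of positive dimension, so that the points with trivial stabilizer are dense. Suppose that for each prime $p$ dividing $|G|$ there is a finite invariant set of size $1$ modulo $p$. Then the same argument, with $h$ iterated $2|G|$ times, gives an equivariant self-map of degree zero.
\end{rem}

\section{Appendix: Proof of Theorem \ref{thm:degrees}}

\begin{proof}[Proof of the ``only if'' part]
We use the following standard congruence, see \cite[Chapter II]{tD} or the proof of \cite[Proposition 2.22]{Cr}. If a finite $p$-group $P$ acts orthogonally on $S$ and $f:S\to S$ is $P$-equivariant, then $\deg f\equiv\deg f^P\pmod p$, where $f^P$ is the restriction of $f$ to the fixed sphere $S^P$. Degrees are taken in reduced homology, so $\deg f^P=1$ if $S^P=\emptyset$.

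Let $f$ be $\Sn$-equivariant. If $n=p^a$, let $P$ be generated by an $n$-cycle. Then $S^P=\emptyset$, which gives (a).

If $n=p^a+p^b$, let $P$ be generated by a product of two disjoint cycles of lengths $p^a$ and $p^b$. Then $S^P=\{x,-x\}$ consists of two points, so $\deg f^P\in\{0,\pm1\}$, which gives (c). If $a=b$, then a permutation exchanging the supports of the two cycles exchanges $x$ and $-x$. It commutes with $f$, so $f^P$ is a bijection, which gives (b).
\end{proof}

\begin{proof}[Proof of the ``if'' part]
Let $d$ satisfy (a)--(c).

\emph{Step 1. It suffices to find a finite invariant set $M$ with $d\equiv1-|M|\pmod{n!}$.}
Adding a free orbit to $M$, we may assume that $|M|>1$. Apply Lemma \ref{lem:caps} to the identity map twice, once with $M$ and once with a union of $t$ free orbits, so that both resulting maps are the identity near a common point. Their composition has degree $(|M|-1)(t\cdot n!-1)$. For large $t$ this equals $d+k\cdot n!$ with $k\geq0$. Applying the lemma again at $k$ free orbits gives degree $d$.

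\emph{Step 2. Reduction to binomial coefficients.}
Let $N$ be the greatest common divisor of the trinomial coefficients $n!/(i!\,j!\,l!)$ with $i,j,l>0$ and $i+j+l=n$. Each of them is the size of infinitely many orbits of points with three coordinate values. So the sizes of finite unions of such orbits represent all multiples of $N$ modulo $n!$. The points with two coordinate values form $n-1$ further orbits, of sizes $\binom nk$ for $0<k<n$. It therefore suffices to find $K\subset\{1,\dots,n-1\}$ such that
\begin{equation}
\label{eq:K}
d\equiv1-\sum_{k\in K}\binom nk\pmod N.
\end{equation}

\emph{Step 3. The choice of $K$.}
Fix a prime $p$ and denote by $s(\cdot)$ the sum of digits in base $p$. By Legendre's formula, the exponent of $p$ in $n!/(i!\,j!\,l!)$ is
\[
\frac{s(i)+s(j)+s(l)-s(n)}{p-1}.
\]
If $s(n)\geq3$, then $n$ is a sum of three positive integers without carries, so $p\nmid N$. The remaining cases are listed below. In each of them, the triple $(i,j,l)$ shows that the $p$-part of $N$ divides the number $m_p$.
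\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|c|l|l}
n & (i,j,l) & m_p & (1+T)^n \bmod m_p & \text{residues}\\ \hline
p^a,\ p\text{ odd} & (p^{a-1},\,p^{a-1},\,(p-2)p^{a-1}) & p & 1+T^n & 1\\
2^a,\ p=2 & (n/2,\,n/4,\,n/4) & 4 & (1+T^{n/2})^2 & \pm1\\
2p^a,\ p\text{ odd} & (p^a,\,p^{a-1},\,(p-1)p^{a-1}) & p & (1+T^{n/2})^2 & \pm1\\
p^a+p^b,\ a>b & (p^b,\,p^{a-1},\,(p-1)p^{a-1}) & p & (1+T^{p^a})(1+T^{p^b}) & 0,\pm1
\end{array}
\]

Let $K_p$ be the set of all $k$ such that both $k$ and $n-k$ are powers of $p$. By the fourth column, the right-hand side of \eqref{eq:K} modulo $m_p$ depends only on $K\cap K_p$. As $K\cap K_p$ varies, it takes all the residues in the last column. By (a)--(c), the residue of $d$ is among them.

Finally, the sets $K_p$ are pairwise disjoint, since at least one of $k$ and $n-k$ exceeds $1$. So the intersections $K\cap K_p$ can be chosen independently for different primes, and \eqref{eq:K} has a solution.
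\end{proof}

\begin{thebibliography}{9}

\bibitem{AK}
S.~Avvakumov and R.~Karasev.
\newblock Envy-free division using mapping degree.
\newblock {\em Mathematika}, 67(1):36--53, 2021. arXiv:1907.11183.

\bibitem{AKS}
S.~Avvakumov, R.~Karasev, and A.~Skopenkov.
\newblock Stronger counterexamples to the topological Tverberg conjecture.
\newblock arXiv:1908.08731.

\bibitem{AKu}
S.~Avvakumov and S.~Kudrya.
\newblock Vanishing of all equivariant obstructions and the mapping degree.
\newblock {\em Discrete Comput. Geom.}, 66(3):1202--1216, 2021. arXiv:1910.12628.

\bibitem{Cr}
M.~C. Crabb.
\newblock Multivalued sections and self-maps of sphere bundles.
\newblock arXiv:2208.09637, 2022, revised 2024.

\bibitem{tD}
T.~tom Dieck.
\newblock {\em Transformation Groups}.
\newblock De Gruyter Studies in Mathematics 8, Walter de Gruyter, 1987.

\bibitem{Le}
I.~J. Leary.
\newblock On finite subgroups of groups of type VF.
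\newblock {\em Geom. Topol.}, 9:1953--1976, 2005. arXiv:math/0510682.

\bibitem{Mat}
J.~Matou\v{s}ek.
\newblock {\em Using the Borsuk--Ulam Theorem}.
\newblock Universitext, Springer, 2003.

\end{thebibliography}

\end{document}
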